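\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\C}{\mathbb{C}}

\title{Dense QCD on a Small Three-Sphere\\ Beyond the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We include one-gluon exchange in massless $SU(N)$ QCD on a three-sphere of small radius $R$, for chemical potentials near the first quark level. At zero coupling this level is known to fill continuously between two third-order Gross-Witten transitions. At temperatures of order $g^2N/R$ and below the interaction cannot be expanded, and we solve for the ground state of the order $g^2$ Hamiltonian exactly. At large $N$ and $N_f$ the level fills through an infinite staircase of first-order transitions. The plateaux lie at the fractions $0,\frac14,\frac13,\frac38,\frac25,\ldots$ and their particle-hole images, and all the critical chemical potentials are found in closed form. When $k+1$ divides $N$ and $N_f$, the $k$th plateau is exact at finite $N$, with a unique and gapped ground state. We prove that each step remains discontinuous at sufficiently small non-zero temperature and under small perturbations of the Hamiltonian.
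\end{abstract}

\section{Introduction}

Little is known from first principles about how baryonic matter appears in QCD as the chemical potential $\mu$ is raised at low temperature. The coupling is strong near onset, and lattice simulations are obstructed by the sign problem. Both difficulties can be avoided by placing the theory on an $S^3$ of radius $R\ll\Lambda_{QCD}^{-1}$. The 't~Hooft coupling $\lambda=g^2N$ is then small, while the large $N$ limit still allows sharp phase transitions \cite{Sundborg,AMMPV}.

Hands, Hollowood and Myers \cite{HHM} studied this system with $N_f\sim N$ flavours in the Gaussian, or one-loop, approximation. They found that each quark level fills continuously, across a deconfined wedge in the $(\mu,T)$ plane bounded by two third-order Gross-Witten transitions \cite{GW}. At $T=0$ the wedge closes and the level passes directly from empty to full. The analysis has since been extended to scalar flavours \cite{HKM} and to higher temperatures \cite{HM}, and related matrix models with complex actions have been solved \cite{Malik,Voloshyn}. On the sphere these treatments are all at zero coupling. Higher orders have been computed for the pure gauge theory \cite{AMMPV2} and discussed qualitatively for quarks at $\mu=0$ \cite{SB}. Their effect at $\mu\neq0$ was left as an open question in \cite{HHM}, and we know of no subsequent answer.

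The question matters because a partially filled level is enormously degenerate. However small $\lambda$ is, the interaction decides which states dominate once $T\lesssim\lambda/R$. For the first level we will see that it is the colour-spin force familiar from Jaffe's work on multiquark states \cite{Jaffe}. The same operator gives the one-loop anomalous dimensions of operators made of three \cite{Peskin,KM} or six \cite{ABW} quarks. Its eigenvalues are known in terms of Casimirs, and for a few quarks the lowest can be found by listing representations. Here we need the lowest among states of order $N^2$ quarks, where the allowed representations are governed by Kronecker coefficients of the symmetric group. Solving this minimization problem is the main task of the paper.

The answer is as follows. Let $\gamma=N_f/N$, and let $\varphi$ be the fraction of the first level that is occupied. At $T=0$ and large $N$,
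\begin{equation}
\varphi=\varphi_k\equiv\frac{k}{2k+2}\qquad\text{for}\quad\mu_{k-1}<\mu<\mu_k\ ,\qquad k=0,1,2,\ldots\ ,
\label{stair}
\end{equation}
where $\mu_{-1}$ is absent and
\begin{equation}
\mu_kR=\frac32+\frac{\lambda}{32\pi^2}\left[3-(2+\gamma)\Big(\frac1{k+1}+\frac1{k+2}\Big)\right].
\label{muk}
\end{equation}
The steps accumulate at half filling, and the second half of the staircase is the particle-hole image of the first. In particular, the onset transition is first order and leads to self-bound matter that occupies one quarter of the level.

In the next section we obtain the Hamiltonian of the first level by ordinary perturbation theory. As in \cite{HHM}, that step is not a non-perturbative construction of QCD. The results of Sections 3, 4 and 5.1 are then proved for this Hamiltonian without further approximation. We begin at finite $N$, where an inequality for partial traces gives a sharp lower bound on the energy. We go on to the large $N$ theory, first at $T=0$ and then at $T>0$, where we also give the two-loop correction to the solution of \cite{HHM}. Finally we compare with $N=3$.

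\section{Background}

This section derives the Hamiltonian and its Casimir form. Both are known in other guises \cite{Jaffe,ABW}, but we need them on $S^3$, for general $N$, and with the correct normalization.

We take $N_f$ massless Dirac quarks, a canonically normalized gauge field, and generators with $\tr T^aT^b=\frac12\delta^{ab}$. It is convenient to define
\begin{equation}
a=\frac{g^2}{16\pi^2}\ ,\qquad C_2=\frac{N^2-1}{2N}\ .
\end{equation}
The first quark level has energy $3/2R$. It consists of a left-handed doublet $(\frac12,0)$ and a right-handed doublet $(0,\frac12)$ of the isometry group $SU(2)\times SU(2)$, and so holds $4NN_f$ quarks. We assume $TR\ll1$ and $|\mu R-\frac32|\ll1$. Gluons, antiquarks and higher levels then cost an energy of order $1/R$ and appear only virtually. A colour singlet of baryon number $B$ contains $n=NB$ quarks and has $\varphi=B/4N_f$.

\subsection{The Hamiltonian of the first level}

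The sphere is a group manifold and carries two invariant orthonormal frames $e^L_i$ and $e^R_i$, which transform as $(1,0)$ and $(0,1)$. The modes of the first level are the spinors with constant components in these frames. Let $\psi_L,\psi_R$ be their annihilation operators, $\tau^i$ the Pauli matrices and $V=2\pi^2R^3$. The part of the colour charge density that is bilinear in these modes is uniform on $S^3$, and the corresponding current is
\begin{equation}
{\boldsymbol j}^a=\frac1V\big(J_L^{ai}e_i^L-J_R^{ai}e_i^R\big)\ ,\qquad
J_\chi^{ai}=\psi_\chi^\dagger T^a\tau^i\psi_\chi\ ,\qquad\chi=L,R\ .
\end{equation}

In Coulomb gauge the constant mode of Gauss's law restricts us to colour singlets. At order $g^2$ there are two possible forces between quarks. The Coulomb force involves only the non-constant modes of the charge density, and so it vanishes. The other comes from $-g\int{\boldsymbol j}^a\cdot{\boldsymbol A}^a$ at second order. The six vector fields $e_i^{L,R}$ are mutually orthogonal and are precisely the lowest transverse gluon modes, with frequency $\omega=2/R$. Each $J_\chi^{ai}$ therefore couples to a single oscillator, with strength $g/\sqrt V$, and eliminating the oscillator gives
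\begin{equation}
-\frac{g^2}{2\omega^2V}\big(J^{ai}_\chi\big)^2=-\frac aR\big(J^{ai}_\chi\big)^2\ .
\end{equation}
There is no force between quarks of opposite chirality.

After normal ordering, all remaining contributions are either vacuum energy, which we drop, or a one-body term. By symmetry the latter is $\kappa n/R$ for some constant $\kappa$. To fix it, recall that the running of $g$ first enters at order $g^4$, so that at our order energies are scaling dimensions divided by $R$. A conserved flavour non-singlet current corresponds to a quark in $(\frac12,0)$ and an antiquark in $(0,\frac12)$. These couple to different gluon modes and cannot annihilate, so the dimension of the current is $3+2\kappa$. Hence $\kappa=0$, and
\begin{equation}
H=\frac{3n}{2R}+\frac aR\,(W_L+W_R)\ ,\qquad
W_\chi=-:\!J_\chi^{ai}J_\chi^{ai}\!:\;=3C_2\,n_\chi-J_\chi^{ai}J_\chi^{ai}\ .
\label{H}
\end{equation}
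At $g=0$ the trace of $e^{-(H-\mu n)/T}$ over singlets is the single level model of \cite{HHM}.

Exchanging particles and holes replaces the traceless matrices $T^a\tau^i$ by minus their transposes. This preserves $J^{ai}J^{ai}$ and the singlet condition. The phase diagram is therefore symmetric under
\begin{equation}
\varphi\to1-\varphi\ ,\qquad\mu\to2\mu_*-\mu\ ,\qquad\mu_*R=\tfrac32+3C_2a\ ,
\label{ph}
\end{equation}
and it suffices to consider $\mu<\mu_*$.

\subsection{The spectrum}

Consider one chirality, and drop the label $\chi$. Let $P_c,P_s,P_f$ exchange the colours, spins and flavours of a pair of quarks. Fermi statistics gives $P_cP_sP_f=-1$, so the pair contributes to $W$ the amount
\begin{equation}
-2\,(T\cdot T)(\tau\cdot\tau)=-\Big(P_c-\frac1N\Big)(2P_s-1)=2P_f+P_c+\frac{\tau\cdot\tau}N\ .
\end{equation}
Label a multiplet of $n$ quarks by its colour Young diagram $c$, its flavour diagram $f$ and its spin $S$. We write $c'$ for the transposed diagram and $|c|^2=\sum_\alpha c_\alpha^2$ for the sum of the squared row lengths. The sum of $P_c$ over pairs is $\frac12(|c|^2-|c'|^2)$, and likewise for flavour. Thus
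\begin{equation}
W=|f|^2-|f'|^2+\tfrac12\big(|c|^2-|c'|^2\big)+\frac1N\Big[2S(S+1)-\frac{3n}2\Big]\ .
\label{W}
\end{equation}
The two chiralities can be combined into a colour singlet of baryon number $B$ exactly when
\begin{equation}
c^L_\alpha+c^R_{N+1-\alpha}=B\ ,\qquad\alpha=1,\ldots,N\ .
\label{singlet}
\end{equation}

These formulae can be checked against flat space calculations for $N=3$. For three quarks, $W_L+W_R$ equals $4$ in the $(\frac32,0)$ channel, $\frac43$ in the $(1,\frac12)$ channel and $-4$ in both spin $\frac12$ channels. These are the one-loop anomalous dimensions in eq.~(35) of \cite{KM}, in units of $a$. For six quarks, $c=f=(2,2,2)$ with $S=0$ gives $-12$, while $c=(2,1)$, $f=(1,1,1)$, $S=\frac12$ in both chiralities gives $-14$. These reproduce the values $36$ and $42$ of \cite{ABW}, whose unit is $-a/3$.

\section{Finite $N$}

The formula \eqref{W} favours diagrams that are flat, meaning that all $N$ rows of $c$, or all $N_f$ rows of $f$, are equal. The difficulty is that $c$ and $f$ cannot be chosen independently. We will quantify the obstruction, turn it into a lower bound on $W$, and construct states that attain the bound. Throughout,
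\begin{equation}
x_k=\frac k{k+1}\ ,\qquad\Delta_k=x_{k+1}-x_k=\frac1{(k+1)(k+2)}\ ,\qquad k=0,1,2,\ldots\ .
\end{equation}

\subsection{An inequality for partial traces}

Let $\rho$ be a Hermitian matrix on $\C^2\otimes\C^m$ with $0\le\rho\le1$, and let $u_1,\ldots,u_m$ be the eigenvalues of its partial trace over $\C^2$. We will prove that, for every $k$,
\begin{align}
\sum_i(u_i-x_k)(u_i-x_{k+1})+\Delta_k\tr\rho(1-\rho)&\ge0\ ,\label{I}\\
\sum_i(u_i-x_k)(u_i-x_{k+1})+2\Delta_k\tr\rho(1-\rho)&\ge\sum_i\dist\big(u_i,\{x_k,x_{k+1}\}\big)^2\ .\label{II}
\end{align}
For $k=0$ the first is the familiar bound $\sum_iu_i^2\ge\frac12\tr\rho^2$. The fractions $x_k$ are known to be special: a projector of rank $b<m$ can have a partial trace proportional to the identity only if $b/m$ is one of them \cite{BRV}. The inequalities say how far one must be from that situation in general.

We need one classical fact about pairs $(X_1,X_2)$ of $m\times b$ matrices, namely their generic Kronecker form \cite{pencil}. Suppose that
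\begin{equation}
b=kp+(k+1)q\ ,\qquad m=(k+1)p+(k+2)q
\label{pq}
\end{equation}
with integers $p,q\ge0$. Then $GL(m)\times GL(b)$ has a dense orbit on such pairs. It contains a block diagonal pair with $p$ blocks of size $(k+1)\times k$ and $q$ blocks of size $(k+2)\times(k+1)$.

\medskip\noindent{\sl A linear inequality}\nopagebreak\smallskip

Let $r_1\ge\cdots\ge r_{2m}$ be the eigenvalues of $\rho$, and order the $u_i$ in the same way. Assume \eqref{pq}, and let $U$ be the span of the first $b$ eigenvectors of $\rho$. A basis of $U$ is a pair of $m\times b$ matrices. For a generic pair, the $q$ larger blocks give subspaces $U'\subset U$ and $Y\subset\C^m$ with
\begin{equation}
\dim U'=(k+1)q\ ,\qquad\dim Y=(k+2)q\ ,\qquad U'\subset\C^2\otimes Y\ .
\end{equation}
Grassmannians are compact, so by taking limits such subspaces exist for every pair.

Let $\Pi_U$ project onto $U$ and $\Pi$ onto $\C^2\otimes Y^\perp$. Since $\Pi$ annihilates $U'$, we have $\tr\Pi\,\Pi_U\le b-\dim U'=kp$. Using $\rho\le\Pi_U+\rho(1-\Pi_U)$ gives $\tr\Pi\rho\le kp+\sum_{l>b}r_l$. On the other hand $\dim Y^\perp=(k+1)p$, so $\tr\Pi\rho$ is at least the sum of the $(k+1)p$ smallest $u_i$.

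Introduce the step functions $u(t)=u_{\lceil mt\rceil}$ on $(0,1]$ and $r(s)=r_{\lceil ms\rceil}$ on $(0,2]$. For $t=(k+2)q/m$ we have $b/m=x_k+\Delta_kt$ and $kp/m=x_k(1-t)$, so we have shown that
\begin{equation}
\int_t^1(u-x_k)\le\int_{x_k+\Delta_kt}^2r\ .
\label{lin}
\end{equation}
Replacing $\rho$ by a direct sum of copies of itself multiplies $m$ without changing $u(t)$ or $r(s)$. Hence \eqref{lin} holds for all rational $t$, and by continuity for all $t\in[0,1]$.

\medskip\noindent{\sl The quadratic inequalities}\nopagebreak\smallskip

Write $\Delta=\Delta_k$ and define
\begin{equation}
y(t)=\frac{u(t)-x_k}\Delta\ ,\quad w(t)=r(x_k+\Delta t)\ ,\quad
A_-=\int_0^{x_k}(1-r)\ ,\quad A_+=\int_{x_{k+1}}^2r\ .
\end{equation}
The function $w$ is non-increasing and takes values in $[0,1]$. Let $w_0$ and $w_1$ be its limits at $t=0$ and $t=1$. Put $\Gamma(t)=\Delta\int_t^1(y-w)$. Then \eqref{lin} says that $\Gamma\le A_+$, and the equality of traces $\int_0^1u=\int_0^2r$ says that $\Gamma(0)=A_+-A_-$. Integrating by parts, with $dw\le0$,
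\begin{equation}
\Delta\int_0^1w(y-w)=w_0\Gamma(0)+\int\Gamma\,dw\ \ge\ w_1A_+-w_0A_-\ .
\end{equation}
Now $(u-x_k)(u-x_{k+1})=\Delta^2y(y-1)$, and
\begin{equation}
y(y-1)=(y-w)^2-w(1-w)+(2w-1)(y-w)\ .
\end{equation}
It follows that
\begin{equation}
\begin{split}
\int_0^1(u-x_k)(u-x_{k+1})\ \ge\ &\Delta^2\int_0^1\big[(y-w)^2-w(1-w)\big]\\
&+\Delta\big[(2w_1-1)A_++(1-2w_0)A_-\big]\ .
\end{split}
\label{q1}
\end{equation}
Since $r\ge w_0$ to the left of $x_k$ and $r\le w_1$ to the right of $x_{k+1}$, we also have
\begin{equation}
\int_0^2r(1-r)\ \ge\ \Delta\int_0^1w(1-w)+w_0A_-+(1-w_1)A_+\ .
\label{q2}
\end{equation}
Add $\Delta$ times \eqref{q2} to \eqref{q1}. The terms in $A_\pm$ combine to $\Delta[w_1A_++(1-w_0)A_-]\ge0$, leaving
\begin{equation}
\int_0^1(u-x_k)(u-x_{k+1})+\Delta\int_0^2r(1-r)\ \ge\ \Delta^2\int_0^1(y-w)^2\ .
\end{equation}
This proves \eqref{I}. Adding $\Delta$ times \eqref{q2} once more proves \eqref{II}, because
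\begin{equation}
(y-w)^2+w(1-w)=w(1-y)^2+(1-w)y^2\ge\dist\big(y,\{0,1\}\big)^2\ .
\end{equation}

\subsection{A lower bound on the energy}

Two standard results connect these inequalities to the quarks. The first is skew Howe duality \cite{Howe}: the fermionic Fock space over $\C^N\otimes\C^M$ is the sum, over diagrams $c$ with at most $N$ rows and $M$ columns, of the $U(N)\times U(M)$ representations $(c,c')$, each occurring once. The second is due to Klyachko \cite{Klyachko}, with another proof in \cite{CHM}. If the $U(2m)$ representation with diagram $\zeta$ contains the $U(m)$ representation $\zeta_0$ on restriction to $U(2)\times U(m)$, then there is a Hermitian matrix on $\C^2\otimes\C^m$ with spectrum $\zeta$ whose partial trace has spectrum $\zeta_0$.

Take any multiplet $(c,f,S)$ of one chirality. By duality it lies in the representation $c'$ of the spin-flavour group $U(2N_f)$, and the rows of $c'$ have length at most $N$. So there is a matrix $0\le\rho\le1$ with spectrum $c'/N$ and $u=f/N$. Exchanging the roles of colour and flavour gives a second matrix, with spectrum $f'/N_f$ and $u=c/N_f$. Define $b_k=N_fx_k$ and
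\begin{equation}
\begin{aligned}
\Phi_f&=\sum_{i=1}^{N_f}(f_i-Nx_k)(f_i-Nx_{k+1})\ ,&\quad D_f&=N_fn-|f'|^2=\sum_{i<j}(f_i-f_j)\ ,\\
\Phi_c&=\sum_{\alpha=1}^{N}(c_\alpha-b_k)(c_\alpha-b_{k+1})\ ,&\quad D_c&=Nn-|c'|^2=\sum_{\alpha<\beta}(c_\alpha-c_\beta)\ .
\end{aligned}
\end{equation}
Applying \eqref{I} to the first matrix and \eqref{II} to the second gives
\begin{equation}
\Phi_f+\Delta_kD_c\ge0\ ,\qquad\Phi_c+2\Delta_kD_f\ge\sum_\alpha d_k(c_\alpha)^2\ ,
\label{cf}
\end{equation}
where $d_k(\cdot)$ is the distance to the set $\{b_k,b_{k+1}\}$.

In terms of the same quantities, \eqref{W} is identically
\begin{equation}
W=\ell_k(n)+Q_k\ ,\qquad Q_k=\Phi_f+\tfrac12D_c+\tfrac12\Phi_c+D_f+\frac2NS(S+1)\ ,
\label{id}
\end{equation}
where $\ell_k$ is the affine function
\begin{equation}
\begin{split}
\ell_k(n)&=s_kn-\big(N+\tfrac12N_f\big)NN_f\,x_kx_{k+1}\ ,\\
s_k&=3C_2-\big(N+\tfrac12N_f\big)\Big(\frac1{k+1}+\frac1{k+2}\Big)\ .
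\end{split}
\label{sk}
\end{equation}
Since $\Delta_k\le\frac12$, we conclude from \eqref{cf} that
\begin{equation}
\boxed{\ W-\ell_k(n)\ \ge\ \big(\tfrac12-\Delta_k\big)D_c+(1-\Delta_k)D_f+\tfrac12\sum_\alpha d_k(c_\alpha)^2\ \ge\ 0\ }
\label{bound}
\end{equation}
for every multiplet, every $k$, and all $N$ and $N_f$. The slopes $s_k$ increase with $k$, and the lines $\ell_{k-1}$ and $\ell_k$ cross at $n_k=NN_fx_k$.

\subsection{The plateau states}

By \eqref{id}, a state with $n=n_k$, flat $c$, flat $f$ and $S=0$ has $Q_{k-1}=Q_k=0$, so it attains both bounds. For $k=0$ the vacuum attains $\ell_0$. For $k\ge1$ we now construct such a state, assuming that $k+1$ divides both $N$ and $N_f$.

Write $N_f=(k+1)p$ and $b=b_k=kp$. The colour singlets with $n=Nb$ form the $U(2N_f)$ representation with $b$ rows of length $N$. This is realized on polynomials $\Psi(X_1,X_2)$ in a spin doublet of $N_f\times b$ matrices that satisfy $\Psi(X_1h,X_2h)=(\det h)^N\Psi(X_1,X_2)$ for $h\in GL(b)$. Let $\Sym^j$ be the space of forms of degree $j$ in two variables, and consider the linear map
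\begin{equation}
{\cal M}=X_1\otimes\partial_1+X_2\otimes\partial_2\ :\quad\C^b\otimes\Sym^k\longrightarrow\C^{N_f}\otimes\Sym^{k-1}\ .
\end{equation}
Both spaces have dimension $k(k+1)p$. The determinant of ${\cal M}$ is invariant under the spin group, and under $X_i\to h'X_ih$ it is multiplied by $(\det h')^k(\det h)^{k+1}$. For $p=1$ it is the hyperdeterminant of format $2\times k\times(k+1)$ \cite{GKZ}.

The determinant is not identically zero. By taking direct sums it is enough to check this for $p=1$. Identify $\C^b$ and $\C^{N_f}$ with the forms of degree $k-1$ and $k$ in new variables $z_1,z_2$, and let $X_i$ be multiplication by $z_i$. Then ${\cal M}=z_1\partial_1+z_2\partial_2$ is the raising operator of an $sl_2$, acting from the weight $-1$ space to the weight $+1$ space of a finite dimensional representation. It is therefore invertible.

The required state is
\begin{equation}
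\Psi_k=(\det{\cal M})^{N/(k+1)}\ .
\label{Psi}
\end{equation}
It is the only colour and flavour singlet with $n=n_k$. Indeed, any such polynomial transforms by the same character of $GL(N_f)\times GL(b)$. This group has a dense orbit, by \eqref{pq} with $q=0$, so the polynomial is fixed by its value at one point.

\subsection{The ground state and the gap}

Measure the chemical potential by $\nu=(\mu R-\frac32)/a$, so that
\begin{equation}
H-\mu n=\frac aR\sum_\chi(W_\chi-\nu n_\chi)\ .
\end{equation}
For $\nu<s_0$ the bound \eqref{bound} shows that the vacuum is the unique ground state.

Now let $k\ge1$, let $k+1$ divide $N$ and $N_f$, and write $\nu=\theta s_{k-1}+(1-\theta)s_k$ with $0<\theta<1$. The combination $\theta\ell_{k-1}(n)+(1-\theta)\ell_k(n)-\nu n$ does not depend on $n$. In each chirality the excess of $W-\nu n$ over its value in $\Psi_k$ is therefore exactly $\theta Q_{k-1}+(1-\theta)Q_k$. Any multiplet other than $\Psi_k$ falls into one of three cases, to which we apply \eqref{bound}.
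\begin{itemize}
\item If $f$ is not flat then $D_f\ge N_f-1$, and the excess is at least $\frac12(N_f-1)$.
\item If $c$ is not flat then $D_c\ge N-1$. Since $\Delta_k\le\frac16$, the excess is at least $\frac13(1-\theta)(N-1)$.
\item If $c$ is flat with rows $b\ne b_k$, then $d_{k-1}(b)\ge1$ or $d_k(b)\ge1$. The excess is at least $\frac12N\min(\theta,1-\theta)$.
\end{itemize}
We conclude that \emph{for $s_{k-1}<\nu<s_k$ the unique ground state is $\Psi_k^L\Psi_k^R$, with filling $\varphi_k=k/(2k+2)$, and all other states lie above it by at least}
\begin{equation}
\frac{g^2}{48\pi^2R}\,\min(\theta,1-\theta)\,\big(\min(N,N_f)-1\big)\ .
\label{gap}
\end{equation}
This state is a singlet under the isometries and under $SU(N_f)_L\times SU(N_f)_R$. If $k+2$ also divides $N$ and $N_f$, the transition to the next plateau is exactly at $\nu=s_k$. For example, when $N$ and $N_f$ are even the onset is at
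\begin{equation}
\mu R=\frac32-\frac{3g^2}{64\pi^2}\Big(N_f+\frac2N\Big)\ ,
\label{onset}
\end{equation}
where the baryon number jumps from $0$ to $N_f$.

\section{The Large $N$ Theory at $T=0$}

We now let $N\to\infty$ at fixed $\gamma$ and $\lambda$. The divisibility conditions then become unnecessary.

\subsection{The staircase}

Fix $k\ge1$, put $p=\lfloor N_f/(k+1)\rfloor$ and $b=kp$, and write $N=(k+1)N'+N''$ with $0\le N''\le k$. Using only $(k+1)p$ of the flavours, form the product of $(\det{\cal M})^{N'}$ with the $N''$th power of any $b\times b$ minor of $X_1$. This is a non-zero colour singlet with $n=Nb=n_k+O(N)$. The flavour diagram of each of its irreducible components is a rectangle with $(k+1)p$ rows and $kN'$ columns, together with $N''b=O(N)$ further boxes. Its spin is $O(N)$. Each box changes \eqref{W} by $O(N)$, so that
\begin{equation}
W=\ell_k(n_k)+O(N^2)\ .
\end{equation}
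Since $a=O(1/N)$, the error in the energy is $O(N)$, which is negligible compared with $N^2$.

To state the bounds for both chiralities together, define
\begin{equation}
L_k(\varphi)=\frac aR\big[2\ell_k(n/2)-\nu n\big]\ ,\qquad n=4NN_f\varphi\ .
\end{equation}
This is affine in $\varphi$ with slope $4NN_f(\mu_k-\mu)$, where $\mu_kR=\frac32+as_k$ tends to \eqref{muk}. Let $\bar\varphi_k=\frac12(\varphi_k+\varphi_{k+1})$. The singlet condition \eqref{singlet} implies
\begin{equation}
d_k(c^L_\alpha)^2+d_k(c^R_{N+1-\alpha})^2\ge\tfrac12\dist\big(B,\{2b_k,\,b_k+b_{k+1},\,2b_{k+1}\}\big)^2\ .
\end{equation}
So by \eqref{bound} every singlet of filling $\varphi$ satisfies
\begin{equation}
H-\mu n\ \ge\ L_k(\varphi)+\frac{\lambda\gamma^2N^2}{4\pi^2R}\,\dist\big(\varphi,\{\varphi_k,\bar\varphi_k,\varphi_{k+1}\}\big)^2\ .
\label{low}
\end{equation}
The trial states, taken in both chiralities, show that the lowest eigenvalue $E_0(\mu)$ of $H-\mu n$ obeys
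\begin{equation}
E_0(\mu)\le\min\big\{L_k(\varphi_k),L_k(\varphi_{k+1})\big\}+O(N)\ .
\label{up}
\end{equation}

For $\mu_{k-1}<\mu<\mu_k$ the function $L_{k-1}$ decreases, $L_k$ increases, and they meet at $\varphi_k$. Comparing \eqref{low} with \eqref{up}, the filling of the ground state tends to $\varphi_k$. This establishes \eqref{stair} and \eqref{muk}. Together with the symmetry \eqref{ph}, it gives the grand potential for all $\mu$ near the first level:
\begin{equation}
\lim_{N\to\infty}\frac{E_0(\mu)}{N^2}=4\gamma\inf_{\varphi}\left[(\mu_*-\mu)\varphi-\frac{\lambda(2+\gamma)}{16\pi^2R}\,\varphi(1-\varphi)\right].
\end{equation}
Here $\mu_*R=\frac32+3\lambda/32\pi^2$, and $\varphi$ runs only over the values $\frac12\pm\frac1{2j}$ with $j=1,2,\ldots$. The first few steps are
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc}
step in $\varphi$&$0\to\frac14$&$\frac14\to\frac13$&$\frac13\to\frac38$&$\frac38\to\frac25$&$\frac25\to\frac5{12}$\\ \hline
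$16\pi^2R(\mu_*-\mu_k)/[\lambda(2+\gamma)]$&$\frac34$&$\frac5{12}$&$\frac7{24}$&$\frac9{40}$&$\frac{11}{60}$
\end{tabular}
\end{center}
Each is a first-order transition. The level, which has zero width at $g=0$, has become a band of width $3\lambda(2+\gamma)/32\pi^2R$.

\subsection{Self-bound matter}

The reason for the jump at onset can be seen at fixed baryon number. Applying \eqref{I} with $k=0$ to the two matrices of Section 3.2 gives $|f|^2\ge\frac12|c'|^2$ and $|c|^2\ge\frac12|f'|^2$. Hence $W\ge-\frac32|c|^2-3n/2N$. Also $|c^L|^2+|c^R|^2\le NB^2$ by \eqref{singlet}, so
\begin{equation}
H\ \ge\ \frac3{2R}\big[NB-aB(NB+1)\big]\ .
\end{equation}
For even $N$ and $B\le N_f/2$ this is attained by $\Psi_1$, built on $2B$ flavours of a single chirality.

The binding energy thus grows as $B^2$ until the flavours are used up. An isolated baryon in its ground state is shifted by only $O(\lambda/R)$, whereas a baryon in the quarter-filled state is bound by $3\lambda N_f/64\pi^2R$, a finite fraction of its mass. Dense matter becomes favourable before single baryons do.

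\section{The Large $N$ Theory in the $(\mu,T)$ Plane}

\subsection{Low temperature}

The entropy of the level is also of order $N^2$, so it is not obvious that the steps survive at $T>0$. We show that they do, and at the same time allow for corrections to \eqref{H}.

Let $H'$ be any Hermitian operator on the singlets which conserves $B$, is independent of $\mu$, and has norm at most $\eta N^2$. The function
\begin{equation}
{\cal P}_N(\mu)=\frac T{N^2}\log\Tr e^{-(H+H'-\mu n)/T}
\end{equation}
is convex and locally bounded uniformly in $N$, and its derivative is $4\gamma\langle\varphi\rangle\in[0,4\gamma]$. Every sequence of values of $N$ therefore has a subsequence along which it converges. Let ${\cal P}$ be any such limit. Wherever ${\cal P}$ is differentiable, the Chernoff bound shows that the filling converges in probability to $\varphi(\mu)={\cal P}'(\mu)/4\gamma$. This is a non-decreasing function, and a jump in it is a first-order transition.

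Define
\begin{equation}
\epsilon=4\gamma T\log2+2\eta\ ,\qquad\delta=\frac{2\pi}\gamma\sqrt{\frac{R\epsilon}\lambda}\ ,
\end{equation}
and suppose that $\delta<\Delta_k/8$. There are at most $2^{4NN_f}$ states. If $H-\mu n\ge E_0+\epsilon'N^2$ on some set of baryon numbers, with $\epsilon'>\epsilon$, that set therefore has probability at most
\begin{equation}
2^{4NN_f}e^{-(\epsilon'-2\eta)N^2/T}=e^{-(\epsilon'-\epsilon)N^2/T}\longrightarrow0\ .
\label{prob}
\end{equation}
We use this twice.

First, for $\varphi_k\le\varphi\le\varphi_{k+1}$ we have $L_k(\varphi)\ge E_0-O(N)$, by \eqref{up} and because $L_k$ is affine. The last term of \eqref{low} exceeds $\epsilon N^2$ when the distance in it exceeds $\delta$. Hence, for any $\mu$, the value $\varphi(\mu)$ cannot lie in either of the intervals
\begin{equation}
(\varphi_k+\delta,\ \bar\varphi_k-\delta)\ ,\qquad(\bar\varphi_k+\delta,\ \varphi_{k+1}-\delta)\ .
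\label{forb}
\end{equation}
Each has length $\frac14\Delta_k-2\delta>0$.

Second, suppose that $\mu-\mu_k>\epsilon/4\gamma\delta$. For $\varphi\le\varphi_{k+1}-\delta$ we have
\begin{equation}
L_k(\varphi)-L_k(\varphi_{k+1})\ge4\gamma\delta(\mu-\mu_k)N^2\ ,
\end{equation}
so \eqref{prob} gives $\varphi(\mu)\ge\varphi_{k+1}-\delta$. In the same way $\varphi(\mu)\le\varphi_k+\delta$ when $\mu_k-\mu>\epsilon/4\gamma\delta$.

It follows that \emph{if $\delta<\Delta_k/8$, the filling jumps across both intervals \eqref{forb}, at chemical potentials with $|\mu-\mu_k|\le\lambda\gamma\delta/16\pi^2R$}. For $H'=0$ the $k$th step is therefore discontinuous at least for
\begin{equation}
TR<\frac{g^2N_f}{1024\pi^2\log2}\;\frac1{(k+1)^2(k+2)^2}\ .
\label{Tk}
\end{equation}
The constant is not optimal, since we have used the largest possible entropy.

Large $N$ counting indicates that the higher orders of perturbation theory give $\eta=O(\lambda^2/R)$. Granting this, they contribute $O(\lambda)$ to $\delta^2$, so any given step survives them at sufficiently weak coupling. They may, however, split it in two. At $\mu=\mu_k$ the parity violating states $\Psi_k^L\Psi_{k+1}^R$ and $\Psi_{k+1}^L\Psi_k^R$, which have filling $\bar\varphi_k$, are degenerate with the two plateaux. This is why the midpoint appears in \eqref{forb}.

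\subsection{The two-loop correction for $\lambda/R\ll T\ll1/R$}

In the opposite regime we can expand in $\lambda/TR$. The first term in the free energy at fixed $B$ is $a/R$ times the average $\overline W$ of $W_L+W_R$ over all singlets.

By Howe duality these singlets form one irreducible representation of $U(M)$, where $M=4N_f$. The pair interaction is $-2(T\cdot T)\,{\cal O}$, where ${\cal O}$ is $\tau\cdot\tau$ for equal chiralities and zero otherwise. We may replace ${\cal O}$ by its $U(M)$ average, which is a combination of the identity and the exchange operator $P$ on $\C^M\otimes\C^M$. From $\tr{\cal O}=0$ and $\tr{\cal O}P=3M$, this average is $3(MP-1)/(M^2-1)$. Now $P=-P_c$, and the sum of $P_c$ over pairs is $\frac12n(B-N)$. This gives, for all $N$ and $N_f$,
\begin{equation}
\overline W=3C_2\,n\,\frac{MB-1}{M^2-1}\ .
\end{equation}

At large $N$ the resulting energy is $3\lambda n\varphi/32\pi^2R$. We add its derivative with respect to $n$ to the equation of state found in \cite{HHM}. In the variables $\sigma=4\gamma$ and ${\cal N}=n/N^2=\sigma\varphi$ of that paper,
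\begin{equation}
\mu=\frac3{2R}+T\log\frac{(\sigma-{\cal N})^{\sigma-{\cal N}}(1+{\cal N})^{1+{\cal N}}}{{\cal N}^{\cal N}(1+\sigma-{\cal N})^{1+\sigma-{\cal N}}}+\frac{3\lambda}{16\pi^2R}\,\frac{\cal N}\sigma+\cdots\ .
\end{equation}
This is the first order of a perturbation series whose remainder we have not bounded. To this order the level still fills continuously and both transitions remain third order. The lower one is not moved, and the upper one is raised by $3\lambda/16\pi^2R$. The interaction is repulsive on average, so the attraction found at low temperature is entirely due to colour-spin correlations and is invisible at two loops.

\section{Comparison of $N=3$ and $\infty$}

The finite $N$ calculations of \cite{HHM} were for $N=3$ and $N_f=1$. In this case $c'$ has the two rows $\frac n2\pm S$, and \eqref{W} reduces to
\begin{equation}
W=\tfrac34n^2-\tfrac12n-\tfrac13S(S+1)\ ,\qquad2S\le\min(n,6-n)\ .
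\end{equation}
For $B=1$ the minimum of $W_L+W_R$ subject to \eqref{singlet} is $\frac43$, at $(n_L,n_R)=(2,1)$. For $B=2$ it is $8$, at $n_L=n_R=3$ with $S=\frac32$ in both chiralities. Particle-hole symmetry then gives $\frac{76}3$ and $48$ for $B=3$ and $4$. The single step from $0$ to $12$ quarks at $g=0$ is thus resolved into four steps of one baryon each, at
\begin{equation}
\nu=\tfrac49\ ,\quad\tfrac{20}9\ ,\quad\tfrac{52}9\ ,\quad\tfrac{68}9\ .
\end{equation}
There is no binding, since with one flavour both pair channels are repulsive. The close agreement between this theory and large $N$ at zero coupling therefore does not extend to $T\lesssim\lambda/R$.

With three flavours the situation is different. The divisibility condition holds for $k=2$, and $\Psi_2$ is a state of six quarks that is a singlet of colour, flavour and spin. It has the structure of Jaffe's $H$ dibaryon \cite{Jaffe}. By Section 3.4, one left-handed and one right-handed $H$ form the unique ground state at least for $\frac14<\nu<\frac{11}8$. The plateau at $\varphi=\frac13$ is thus already present for $N=N_f=3$, and the states \eqref{Psi} can be regarded as generalizations of the $H$ to other numbers of colours and flavours.

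\section{Conclusions and Outlook}

We have carried the low temperature phase diagram of QCD on a small $S^3$ one order beyond the Gaussian approximation, in the neighbourhood of the first quark level. For $T\gg\lambda/R$ the picture of \cite{HHM} receives a small correction. At low enough temperature it changes qualitatively. Matter appears through a first-order transition below the free quark threshold, and at $T=0$ the level then fills through infinitely many fractional plateaux. At zero coupling a partially filled level has gapless excitations. By contrast, the plateau states \eqref{Psi} have a gap \eqref{gap} of order $\lambda/R$, although no shell is closed.

Several questions remain. We have not found where the first-order lines end, or how the outermost ones join the Gross-Witten lines at $T\sim\lambda/R$. That requires the number of multiplets of each type, and not only their energies. An order $g^4$ calculation would decide whether narrow parity violating phases open between the plateaux at $T=0$. Finally, our solution relies on the charge density of the first massless level being uniform. For massive quarks and for the higher levels a Coulomb interaction appears, and we do not know whether the staircase persists there beyond the small perturbations covered by Section 5.1.

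\end{document}
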